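# The derived zigzag isometry theorem, by cancelling one bar at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hiraoka, Ike and Yoshiwaki proved that their interleaving and bottleneck distances agree on the derived category of zigzag persistence modules. The difficulty lies in the algebraic stability theorem for ordinary persistence modules, which they import through the induced matching theorem. We give a short proof of the whole result, including that step. It rests on one lemma: the earliest-born bar of a module can be cancelled against a nearby bar of an interleaved module, or against zero, and what remains is again interleaved. Stability then follows by induction, as in the textbook proof of the Krull–Schmidt theorem.

## 1. The theorem

Fix a field $k$. Throughout, $\delta\ge 0$ is an integer.

**Modules.** A *module* is a finite-dimensional $\mathbb Z$-graded $k[t]$-module $M=\bigoplus_s M_s$, where $t$ has degree $1$. Representations of the quiver $A_n=(1\to2\to\cdots\to n)$ are the modules supported in degrees $1,\dots,n$, with $t$ acting by the arrows (cf. [ZC]).

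A *$\delta$-interleaving* of $M$ and $N$ is a pair of $k[t]$-linear maps $f\colon M\to N$ and $g\colon N\to M$, both homogeneous of degree $\delta$, such that
$$gf=t^{2\delta},\qquad fg=t^{2\delta}.$$

This agrees with the definition in [HIY], which uses morphisms $M\to N(\delta)$ in $\operatorname{rep}A_n$, where $N(\delta)_s=N_{s+\delta}$ for $1\le s\le n$. Indeed, such a morphism satisfies $f_{s+1}t=tf_s$ for $1\le s<n$. For all other $s$ this equation has zero source or zero target.

**Bars.** A *bar of type $[b,d)$*, where $b<d$, is a module generated by an element $x$ of degree $b$ such that, for $r\ge0$,
$$t^r x=0\iff b+r\ge d .$$
It is *born* at $b$ and *dies* at $d$. It is one-dimensional in degrees $b\le s<d$ and zero elsewhere. In [HIY] it is written $\mathbb I[b,d-1]$.

Every module is a direct sum of bars, and the multiset of their types, the *barcode*, is unique [Ga]. Both facts are reproved in Section 4.

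A bar is *short* if $d-b\le2\delta$, that is, if $t^{2\delta}$ kills it. Bars of types $[b,d)$ and $[b',d')$ are *close* if $|b-b'|\le\delta$ and $|d-d'|\le\delta$. A *$\delta$-matching* is a partial bijection between the bars of $M$ and the bars of $N$ such that paired bars are close and unpaired bars are short.

**Complexes.** Let $\mathcal D=\mathsf D^b(\operatorname{rep}A_n)$. The exact functor $(\delta)$ acts termwise on $\mathcal D$ and commutes with cohomology. Following [HIY], objects $U,V\in\mathcal D$ are called

- *derived $\delta$-interleaved* if there are morphisms $F\colon U\to V(\delta)$ and $G\colon V\to U(\delta)$ such that $(H^iF,H^iG)$ is a $\delta$-interleaving for every $i$;
- *$\delta$-matched* if there is a $\delta$-matching between $H^iU$ and $H^iV$ for every $i$.

Let $\mathcal A$ be an abelian category with a derived equivalence $E\colon \mathsf D^b(\mathcal A)\to\mathcal D$. For $X,Y\in\mathsf D^b(\mathcal A)$, the interleaving distance and the bottleneck distance between barcodes are defined by
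$$
\begin{aligned}
d_I^E(X,Y)&=\inf\{\delta : EX\text{ and }EY\text{ are derived $\delta$-interleaved}\},\\
d_B^E(X,Y)&=\inf\{\delta : EX\text{ and }EY\text{ are $\delta$-matched}\}.
\end{aligned}
$$

**Theorem 1** (Hiraoka–Ike–Yoshiwaki). *Two objects of $\mathcal D$ are derived $\delta$-interleaved if and only if they are $\delta$-matched. Consequently, for every $\mathcal A$ and $E$ as above and all $X,Y\in \mathsf D^b(\mathcal A)$,*
$$d_B^E(X,Y)=d_I^E(X,Y).$$

Zigzag persistence modules are the case $\mathcal A=\operatorname{rep}A_n(a)$, for an arbitrary orientation $a$ of the path. It is classical that $\mathsf D^b(\operatorname{rep}A_n(a))\simeq\mathcal D$ for every $a$ [Ha]. In [HIY], $E$ is the quasi-inverse of $\operatorname{RHom}(T,-)$ for a tilting module $T$. The equivalence serves only to define the distances, and our proof uses no property of it.

Theorem 1 therefore contains all the stability and isometry theorems of [HIY, §§4–5], for zigzag modules and for their complexes. The field need not be algebraically closed.

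## 2. Earlier proofs, and what is new

The hard step is *algebraic stability*: $\delta$-interleaved modules admit a $\delta$-matching. It is due to Chazal, Cohen-Steiner, Glisse, Guibas and Oudot [CCGGO], building on [CEH]. Their proof uses box inequalities and an interpolating family of modules. The easy converse is due to Lesnick [Le] and Bubenik–Scott [BS].

The simplest earlier proofs of the hard step that I know are the following three. The steps listed remain when the proofs are specialised to $A_n$.

1. **Bauer and Lesnick** [BL1, BL2], whose result is the one used in [HIY], decompose a third module, $\operatorname{im}f$. They compare the barcodes of a module and a submodule by counting bars, and dualise to treat quotients. They then build two sorted matchings, bound each by a sandwich argument, and compose them.

2. **Bjerkevik** [Bj] writes $f$ and $g$ as matrices. He introduces a preorder on bars that makes a certain product triangular, and deduces a rank inequality. Hall's marriage theorem gives two one-sided matchings, which must then be merged.

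3. **Moy** [Mo] represents morphisms by equivalence classes of matrices and develops ordered row and column operations for them. He reduces the matrix of $f$ and shows, using duality, that its pivots form a $\delta$-matching.

**What is new** is the proof. To my knowledge, Lemma 2 below, which cancels a pair of bars while *preserving the interleaving*, has not been used to prove stability before. Because the hypothesis is preserved, only one pair of bars has to be examined. We may take the first bar to be the earliest born, and then each required estimate takes one line.

The argument needs no barcode of an image, no counting of bars, no duality, no matrix reduction and no marriage theorem. No matchings are composed or merged. The hard step is proved directly from the definitions and cites nothing.

**Sources of the ideas.** The pattern "exchange, cancel, induct" comes from the Steinitz and Krull–Schmidt theorems. Ordering source bars by birth and target bars by death is standard in computing images of morphisms (see, for example, [JT]). Moy uses this order, and the pair we select corresponds to the first pivot of his reduction. Cancellation makes the rest of the reduction, and its analysis, unnecessary. Maps out of a single bar are also studied in [BSS]. The converse in Section 4 and the splitting in Section 5 are the standard arguments, included to make the proof complete.

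## 3. The cancellation lemma

**Lemma 2.** *Let $M\neq0$ and $N$ be $\delta$-interleaved modules, each given as a direct sum of bars. Let $I$ be a bar of $M$ with the earliest birth. Then there is a summand $J$ of $N$ such that:*

1. *either $J$ is one of the bars of $N$ and is close to $I$, or $J=0$ and $I$ is short;*
2. *the sums $M'$ and $N'$ of the bars that remain after deleting $I$ and $J$ are $\delta$-interleaved.*

*Proof.* Let $(f,g)$ be the interleaving. Let $I$ have type $[b,d)$ and generator $x$, and put $c=b+\delta$. Then $M$ vanishes below degree $b$, and $f(M)$ vanishes below degree $c$.

**Choice of $J$.** If $fx=0$, take $J=0$. Then $t^{2\delta}x=gfx=0$, so $I$ is short.

Otherwise, among the bars of $N$ in which $fx$ has a nonzero component, let $J$ be one that dies last. Let it have type $[b',d')$ and generator $y$. Since $fx$ has degree $c$,
$$b'\le c<d',\qquad\text{and}\qquad t^rfx=0\iff c+r\ge d'. \tag{1}$$
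The bars $I$ and $J$ are close:

- $b'\le b+\delta$ is part of (1).
- $d'\le d+\delta$ follows from (1), because $t^{d-b}fx=0$.
- $d\le d'+\delta$, because applying $g$ to $t^{d'-c}fx=0$ gives $t^{d'+\delta-b}x=0$.
- $b\le b'+\delta$. Otherwise $gy\in M_{b'+\delta}=0$, so $t^{2\delta}y=fgy=0$. This gives $d'\le b'+2\delta<c$, contradicting (1).

**Exchange.** We claim that the sum $f(I)+N'$ is direct and that
$$f(M)\subseteq f(I)\oplus N'. \tag{2}$$
If $fx=0$ this is trivial. Otherwise the projection $N\to J$ maps $f(I)_s$ isomorphically onto $J_s$ for every $s\ge c$. Indeed, for $s<d'$ both are lines and $t^{s-c}fx$ has a nonzero $J$-component, while for $s\ge d'$ both are zero by (1). Hence $N_s=f(I)_s\oplus N'_s$ for $s\ge c$. Since $f(M)$ vanishes below degree $c$, the claim follows.

**Cancellation.** Let
$$p\colon I\oplus M'\to M',\qquad q\colon f(I)\oplus N'\to N'$$
be the projections. By (2) we may define maps of degree $\delta$,
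$$f'=qf|_{M'}\colon M'\to N',\qquad g'=pg|_{N'}\colon N'\to M'.$$
The map $qf$ kills $I$, so $qfp=qf$. The map $pg$ kills $f(I)$, because $gf(I)=t^{2\delta}I\subseteq I$, so $pgq=pg$ on $f(I)\oplus N'$. Therefore
$$g'f'=pgf|_{M'}=t^{2\delta},\qquad f'g'=qfg|_{N'}=t^{2\delta}.\qquad\blacksquare$$

## 4. The theorem for modules

**Proposition 3.** *Two modules, each given as a direct sum of bars, are $\delta$-interleaved if and only if there is a $\delta$-matching between their bars.*

*Proof.* Suppose $M$ and $N$ are $\delta$-interleaved. We induct on the number of bars of $M$. If $M=0$, then $t^{2\delta}N=fg(N)=0$, so all bars of $N$ are short and the empty matching works. Otherwise apply Lemma 2, match $M'$ with $N'$ by induction, and add the pair $(I,J)$ if $J\ne0$.

Conversely, take a $\delta$-matching. Let $f$ and $g$ vanish on unpaired bars, which are killed by $t^{2\delta}$. For paired bars of types $[b,d)$ and $[b',d')$, with generators $x$ and $y$, set
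$$fx=t^{\delta+b-b'}y,\qquad gy=t^{\delta+b'-b}x .$$
The exponents are nonnegative and sum to $2\delta$. The map $f$ respects the relation $t^{d-b}x=0$ because $d+\delta\ge d'$, and symmetrically for $g$. So $(f,g)$ is a $\delta$-interleaving. $\blacksquare$

**Barcodes are well defined.** Uniqueness is the case $\delta=0$ of Proposition 3, applied to two decompositions of the same module.

For existence, let $x$ be a nonzero homogeneous element of $M$ of the lowest possible degree $b$. It generates a bar $I$ of some type $[b,d)$. Choose a linear form $\lambda$ on $M_{d-1}$ with $\lambda(t^{d-1-b}x)=1$. For $m\in M_s$, put
$$\rho(m)=\lambda(t^{d-1-s}m)\,t^{s-b}x\quad(b\le s<d),\qquad \rho(m)=0\quad(s\ge d).$$
Then $\rho\colon M\to I$ commutes with $t$ and fixes $x$. Thus $M=I\oplus\ker\rho$, and we induct on $\dim M$.

## 5. Proof of Theorem 1

If $U$ and $V$ are derived $\delta$-interleaved, then $H^iU$ and $H^iV$ are $\delta$-interleaved for every $i$. By Proposition 3, $U$ and $V$ are $\delta$-matched.

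For the converse, we first recall why $U$ is isomorphic in $\mathcal D$ to the complex $HU$ with terms $H^iU$ and zero differential. The projective representations of $A_n$ are those whose arrows are all injective, so subrepresentations of projectives are projective. In particular, projective resolutions are finite, and we may take $U$ to be a bounded complex of projectives. The image of each differential is then projective, so the cocycles $Z^i$ form a direct summand of $U^i$. The maps $U^i\to Z^i\to H^iU$ kill coboundaries and induce the identity on cohomology. They give an isomorphism $u\colon U\to HU$ in $\mathcal D$. Likewise there is an isomorphism $v\colon V\to HV$.

Now suppose $U$ and $V$ are $\delta$-matched. Proposition 3 gives a $\delta$-interleaving in each cohomological degree. Since the differentials vanish, these form cochain maps $f\colon HU\to HV(\delta)$ and $g\colon HV\to HU(\delta)$. The morphisms
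$$F=v(\delta)^{-1}fu,\qquad G=u(\delta)^{-1}gv$$
induce these interleavings on cohomology. Hence $U$ and $V$ are derived $\delta$-interleaved.

Finally, take $U=EX$ and $V=EY$. The two infima defining $d_I^E(X,Y)$ and $d_B^E(X,Y)$ are taken over the same set of integers, so they are equal. $\blacksquare$

## 6. Two remarks

**The choice of pair matters.** Even identical bars cannot always be cancelled from an interleaving. Take $\delta=1$ and the barcodes $\{[1,9),[2,9)\}$ and $\{[2,9),[3,9)\}$. They are $1$-matched. Deleting the common bar $[2,9)$ leaves $[1,9)$ and $[3,9)$, which are not. Lemma 2 identifies a pair that can always be cancelled.

**Scope.** The brevity of the proof does not come from the discreteness of $A_n$. Lemma 2 and Proposition 3 hold word for word for real $\delta\ge0$ and finite direct sums of bounded bars $[b,d)\subset\mathbb R$, with $t^r$ denoting the structure maps that raise degree by $r$. The works [BL1, Bj, Mo] also treat infinite barcodes. Theorem 1 does not involve these, and we make no claim about them.
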